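\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\V}{{\boldsymbol{V}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\Exp}{{\mathbb{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Poisson limit law for subsystems of finite type]
{A short proof of the Poisson limit law for subsystems of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the equilibrium state of a H\"older potential on an
irreducible and aperiodic shift of finite type, and let $\Delta$ be a
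proper sub-alphabet carrying an irreducible and aperiodic subsystem.
Chazottes, Coelho and Collet showed that the times at which a
$\mu$-random sequence displays $n$ consecutive symbols of $\Delta$
converge, after rescaling, to a marked Poisson point process with
geometric marks. We give a short proof of their theorem, with the same
scale and the same parameters. Each run of symbols of $\Delta$ is
recorded at the time it ends and is conditioned on the future of the
sequence. This yields an exact identity for the Laplace transform, and
the limit then follows from Birkhoff's ergodic theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent In a system with good mixing properties, the visits of a random
orbit to a small cylinder about a typical point are approximately Poisson
distributed~\cite{Pit,Hir}. If the target shrinks instead to an invariant
set, an orbit which has come close to that set tends to stay close for a
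while. The visits then occur in clusters, whose sizes survive in the limit
as marks. This happens at periodic points~\cite{HV1,FFT}, at the diagonal
of a product of expanding maps~\cite{CC}, and at subsystems of finite
type~\cite{CCC}. The last case is the subject of this paper.

Let $\mu$ be the equilibrium state of a H\"older potential $\phi$ on an
irreducible and aperiodic shift of finite type $\Sigma_A^+$ with
alphabet~$\V$. Suppose that the sequences written in a smaller alphabet
$\Delta\subsetneq\V$ form an irreducible and aperiodic subshift
$\Sigma_\Delta$. Write $P_\Delta$ for the pressure of $\phi$ on
$\Sigma_\Delta$ and put $P_*=P_\Delta-P(\phi)$. For a $\mu$-random point
$x$, place a unit mass at $k\,e^{nP_*}$ whenever $k>0$ and
$x_k,\ldots,x_{k+n-1}\in\Delta$. The theorem of Chazottes, Coelho and
Collet~\cite{CCC} says that, as $n\to\infty$, this point process converges
in law to a marked Poisson point process whose rate and mark distribution
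are
\[
	\lambda\;=\;(1-e^{P_*})\int h_\Delta\,d\mu
	\qquad\mbox{and}\qquad
	\pi_j\;=\;(1-e^{P_*})\,e^{(j-1)P_*}\quad(j\geq1)\;,
\]
where $h_\Delta$ is the Pianigiani-Yorke density of the subsystem.

The proof in~\cite{CCC} computes the limits of all moments. It splits each
multiple sum into clusters, separates the clusters by exponential decay of
correlations, and resums the resulting series. The function $h_\Delta$ is
obtained by adapting~\cite{CMS}. Several general methods for such limit
laws are now available: approximation by independent blocks~\cite{FFT,HV2},
the Stein-Chen method~\cite{GHV}, and perturbation of the leading
eigenvalue of the transfer operator~\cite{AFGV}. Each of them combines an
approximation theorem, based on mixing or on a spectral gap, with an
analysis of short returns. Closest in spirit to the present paper is the
work of Zweim\"uller~\cite{Zwe}, where mixing is replaced by ergodicity, a
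compactness condition and a control of short returns, through a comparison
of hitting time and return time processes.

We show that none of these tools is needed for subsystems of finite type.
We attach each cluster to the time $k$ at which the sequence \emph{leaves}
$\Delta$, and we condition on $x_k,x_{k+1},\ldots$\,. The conditional law
of the size of the cluster is given exactly by the transfer operator.
Moreover, all later clusters are already determined, because no run of
symbols of $\Delta$ can cross $x_k\notin\Delta$. The clusters can therefore
be integrated out one after another with no error term
(Lemma~\ref{lem:id}), and what remains is a Birkhoff sum. There are no
blocks, no higher moments, and no estimates of correlations or of short
returns. The results we quote are the classical Ruelle-Perron-Frobenius
theory (with no rate of convergence), the ergodic theorem, and the Laplace
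transform criterion for convergence of point processes.

The ingredients have a long history. Representing a cluster by a single
time is the declumping technique, see for instance~\cite{AGG}.
Conditioning on the future is familiar from Gordin's martingale
method~\cite{Gor}. Poisson limits were derived from sums of conditional
probabilities by Freedman~\cite{Fre} and by Durrett and Resnick~\cite{DR},
and division by a product of conditional transforms is the device behind
Jakubowski's principle of conditioning~\cite{Jak}. Our contribution is the
observation that this device applies exactly to runs indexed by their exit
times, although a run reaches arbitrarily far back from its exit, so that
the cluster sizes are not adapted in the sense required there.

In Section~\ref{sec:lap} we prove the limit law for any ergodic sequence
satisfying a single hypothesis~(H). Section~\ref{sec:py} introduces
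$h_\Delta$, whose construction is given in full in
Appendix~\ref{app:h}. In Section~\ref{sec:lim} we check~(H) and conclude.

\section{Conditional Laplace Transforms}
\label{sec:lap}

Let $\V$ be a finite alphabet, let $T$ be the shift on $\V^{\N}$, and let
$\mu$ be an ergodic $T$-invariant probability measure. Fix
$\Delta\subsetneq\V$ and put
\[
	\Delta_n\;=\;\{x\colon\;x_0,\ldots,x_{n-1}\in\Delta\}\;.
\]
We extend the $\mu$-random point $x=(x_0,x_1,\ldots)$ to a stationary
sequence $(x_k)_{k\in\Z}$, and write $\Prob$ and $\Exp$ for the
corresponding probability and expectation. For $k\geq0$, let $\F_k$ be the
$\sigma$-algebra generated by $T^kx=(x_k,x_{k+1},\ldots)$. By stationarity
there are functions $q_n\in L^\infty(\mu)$, independent of $k$, such that
\begin{equation}
	\Prob\big(x_{k-n},\ldots,x_{k-1}\in\Delta\;\big|\;\F_k\big)
	\;=\;q_n(T^kx)\;.
	\label{eq:q}
\end{equation}
Throughout this section, relations between random variables are meant
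almost surely, and we assume the following.

\medskip
\noindent{\bf H} (Geometric Conditional Tails)
There exist $0<\beta<1$ and $h\in L^\infty(\mu)$ with $\int h\,d\mu>0$ such
that $\beta^{-n}q_n\to h$ in $L^\infty(\mu)$.
\medskip

In particular there is a constant $K$ such that, for all $n\geq1$,
\begin{equation}
	q_n\;\leq\;K\beta^n\qquad\mbox{and}\qquad
	\mu(\Delta_n)\;=\;\int q_n\,d\mu\;\leq\;K\beta^n\;.
	\label{eq:K}
\end{equation}
Define
\begin{equation}
	\lambda\;=\;(1-\beta)\int h\,d\mu\qquad\mbox{and}\qquad
	\pi_j\;=\;(1-\beta)\,\beta^{j-1}\quad(j\geq1)\;.
	\label{eq:par}
\end{equation}
We have $\int_{\Delta_1}q_n\,d\mu=\mu(\Delta_{n+1})=\int q_{n+1}\,d\mu$.
Dividing by $\beta^n$ and letting $n\to\infty$ gives
$\int_{\Delta_1}h\,d\mu=\beta\int h\,d\mu$. Thus, with $\chi$ denoting
indicator functions,
\begin{equation}
	\int u\,d\mu\;=\;\lambda\;,\qquad\mbox{where}\quad
	u\;=\;h\,\chi_{\Delta_1^c}\;.
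	\label{eq:u}
\end{equation}

Given $n$, call $i\in\Z$ a \emph{hit} if $x_i,\ldots,x_{i+n-1}\in\Delta$,
and an \emph{entrance} if moreover $i-1$ is not a hit. The rescaled
processes of hitting times and of entrances to $\Delta_n$ are
\[
	\tau_n\;=\;\sum_{\text{hits }i>0}\delta_{i\beta^n}
	\qquad\mbox{and}\qquad
	\tau_n^e\;=\;\sum_{\text{entrances }i>0}\delta_{i\beta^n}\;.
\]
A \emph{marked Poisson point process} with parameter measure $\lambda\pi$
is a random measure $\tau=\sum_k L_k\,\delta_{X_k}$, where the $X_k$ are the
points of a Poisson process of rate $\lambda$ on $[0,\infty)$, and the
marks $L_k$ have law $\pi$ and are independent of each other and of the
points. Writing $\tau(g)=\int g\,d\tau$, we have for $g\geq0$
\begin{equation}
	\Exp\,e^{-\tau(g)}\;=\;\exp\Big\{-\lambda\int_0^\infty G(t)\,dt\Big\}\;,
	\qquad G\;=\;\sum_{j\geq1}\pi_j\,(1-e^{-jg})\;.
	\label{eq:lap}
\end{equation}
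For the geometric law in~(\ref{eq:par}),
\begin{equation}
	G\;=\;\frac{1-e^{-g}}{1-\beta e^{-g}}
	\;=\;(1-e^{-g})\sum_{j\geq0}\beta^je^{-jg}\;\leq\;1\;.
	\label{eq:G}
\end{equation}
Convergence in law of $\tau_n$ to $\tau$, for the vague topology, is
equivalent to $\Exp\,e^{-\tau_n(g)}\to\Exp\,e^{-\tau(g)}$ for all continuous
$g\geq0$ with compact support in $[0,\infty)$,
see~\cite[Theorem~4.2]{Kal}. We shall first work with \emph{step
functions}. By this we mean functions $g\colon\R\to[0,\infty)$ which, for
some $0=t_0<\cdots<t_r=M$, are constant on each interval $(t_{a-1},t_a]$
and vanish outside $(0,M]$.

A \emph{run} is a maximal non-empty interval of integers $i$ with
$x_i\in\Delta$. All runs are finite, since $\mu(\Delta_n)\to0$. The
\emph{exit} of a run is the first integer after it. A run of length
$\ell\geq n$ contains $\ell-n+1$ hits, exactly one of which is an entrance,
and a shorter run contains no hit. Let $Z_k$ be the number of hits in the
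run with exit $k$, and let $Z_k=0$ if $k$ is not an exit. (The dependence
on $n$ is left implicit.) Equivalently, for $j\geq0$,
\begin{equation}
	\{Z_k>j\}\;=\;\{x_k\notin\Delta\}\cap
	\{x_{k-n-j},\ldots,x_{k-1}\in\Delta\}\;.
	\label{eq:Z}
\end{equation}
Moving every hit, or every entrance, to the exit of its run leads to the
processes
\[
	\sigma_n\;=\;\sum_{k>0}Z_k\,\delta_{k\beta^n}
	\qquad\mbox{and}\qquad
	\sigma_n^e\;=\;\sum_{k>0}\min(Z_k,1)\,\delta_{k\beta^n}\;.
\]

\begin{lemma}
\label{lem:move}
For every step function $g$, the probability that
$\tau_n(g)\neq\sigma_n(g)$ or $\tau_n^e(g)\neq\sigma_n^e(g)$ tends to zero
as $n\to\infty$.
\end{lemma}

\begin{proof}
Since $g$ vanishes on $(-\infty,0]$, all four sums may be extended over
$\Z$. A discrepancy therefore requires a hit $i$, in a run with exit $k$,
such that $g(i\beta^n)\neq g(k\beta^n)$. Then $i\leq m<k$ for one of the
$r+1$ integers $m=\lfloor t_a\beta^{-n}\rfloor$. All of $i,\ldots,k-n$ are
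hits, so $\min(m,k-n)$ is a hit, and it lies in $\{m-n+1,\ldots,m\}$.
By~(\ref{eq:K}), the probability in question is at most
$(r+1)\,nK\beta^n$.
\end{proof}

From now on $n$ is so large that $K\beta^n\leq1/2$. The next identity is
the main step.

\begin{lemma}
\label{lem:id}
Let $s_1,\ldots,s_N\in(0,1]$ and $p_k=\Exp(s_k^{Z_k}\,|\,\F_k)$. Then
$1-K\beta^n\leq p_k\leq1$ and
\[
	\Exp\Big(\prod_{k=1}^N\frac{s_k^{Z_k}}{p_k}\Big)\;=\;1\;.
\]
The same holds with $\min(Z_k,1)$ in place of $Z_k$ throughout.
\end{lemma}

\begin{proof}
The bounds hold because $\Prob(Z_k>0\,|\,\F_k)\leq q_n(T^kx)\leq K\beta^n$.
Put $Y_k=s_k^{Z_k}/p_k$. Then $0\leq Y_k\leq2$ and $\Exp(Y_k\,|\,\F_k)=1$.
The event $\{x_k\in\Delta\}$ belongs to $\F_k$ and $Z_k$ vanishes on it, so
$Y_k=1$ on this event.

Let $l>k$. The variable $p_l$ is $\F_k$-measurable, as
$\F_l\subseteq\F_k$. If $x_k\notin\Delta$, then a run with exit $l$ must
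begin after $k$, so $Z_l$ is determined by $x_k,\ldots,x_l$. Hence
\[
	U_k\;=\;\chi_{\{x_k\notin\Delta\}}\;Y_{k+1}\cdots Y_N
\]
is $\F_k$-measurable, and
\[
	\Exp(Y_k\cdots Y_N)-\Exp(Y_{k+1}\cdots Y_N)
	\;=\;\Exp\big((Y_k-1)\,U_k\big)\;=\;0\;.
\]
Summing over $k=1,\ldots,N$, with the empty product equal to $1$, gives
the identity. The argument applies word for word to $\min(Z_k,1)$.
\end{proof}

\begin{theorem}
\label{thm:gen}
Assume {\rm(H)} and define $\lambda$ and $\pi$ by~{\rm(\ref{eq:par})}. Then
$\tau_n$ converges in law to a marked Poisson point process with parameter
measure $\lambda\pi$, and $\tau_n^e$ converges in law to a Poisson point
process of rate~$\lambda$.
\end{theorem}

\begin{proof}
Let $g$ be a step function. With $N=\lfloor M\beta^{-n}\rfloor$ and
$s_k=e^{-g(k\beta^n)}$, Lemma~\ref{lem:id} reads
\begin{equation}
	\Exp\big(e^{-\sigma_n(g)}\,e^{\Lambda_n}\big)\;=\;1\;,
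	\qquad\mbox{where}\quad\Lambda_n\;=\;-\sum_{k=1}^N\log p_k\;,
	\label{eq:id}
\end{equation}
and the bounds on $p_k$ give $0\leq\Lambda_n\leq2KM$.

We compute the limit of $\Lambda_n$. For an integer $z\geq0$ we have
$1-s^z=(1-s)\sum_{0\leq j<z}s^j$. Hence (\ref{eq:Z}) and~(\ref{eq:q}) give
\begin{equation}
	1-p_k\;=\;\chi_{\{x_k\notin\Delta\}}\,(1-s_k)
	\sum_{j\geq0}s_k^{\,j}\;q_{n+j}(T^kx)\;.
	\label{eq:p}
\end{equation}
By~(H), $\epsilon_n=\sup_{m\geq n}\|\beta^{-m}q_m-h\|_\infty$ tends to
zero. Replacing $q_{n+j}$ by $\beta^{n+j}h$ in~(\ref{eq:p}) and
using~(\ref{eq:G}), we obtain
\[
	\big|\,1-p_k-\beta^n\,G(k\beta^n)\,u(T^kx)\,\big|
	\;\leq\;\epsilon_n\,\beta^n\;.
\]
Since $-\log p_k=1-p_k+O(\beta^{2n})$ uniformly and $N\beta^n\leq M$, it
follows that
\[
	\Lambda_n\;=\;\beta^n\sum_{k=1}^NG(k\beta^n)\,u(T^kx)
	\;+\;O(\epsilon_n+\beta^n)\;.
\]
By Birkhoff's ergodic theorem and~(\ref{eq:u}), for each $t>0$ the sum
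$\beta^n\sum_{0<k\leq t\beta^{-n}}u(T^kx)$ tends to $\lambda t$ almost
surely. As $G$ is a linear combination of the indicators of the intervals
$(0,t_a]$, we conclude that
\[
	\Lambda_n\;\longrightarrow\;\Lambda\;=\;\lambda\int_0^\infty G(t)\,dt
	\qquad\mbox{almost surely.}
\]
Now (\ref{eq:id}) and bounded convergence yield
\[
	\big|\,e^{\Lambda}\,\Exp\,e^{-\sigma_n(g)}-1\,\big|
	\;=\;\big|\,\Exp\big(e^{-\sigma_n(g)}(e^{\Lambda}-e^{\Lambda_n})\big)\big|
	\;\leq\;\Exp\,\big|e^{\Lambda}-e^{\Lambda_n}\big|\;\longrightarrow\;0\;.
\]
By Lemma~\ref{lem:move} and~(\ref{eq:lap}), this proves
$\Exp\,e^{-\tau_n(g)}\to e^{-\Lambda}=\Exp\,e^{-\tau(g)}$.

A continuous $g\geq0$ supported in $[0,M]$ is, on $(0,M]$, uniformly within
any given $\eta>0$ of a step function with $t_r=M$. Exchanging the two
functions alters $\Exp\,e^{-\tau_n(g)}$ by at most
$\eta\,\Exp\,\tau_n((0,M])\leq\eta KM$, and alters $\Exp\,e^{-\tau(g)}$ by at
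most $\eta\,\Exp\,\tau((0,M])=\eta\lambda M/(1-\beta)$. The convergence
therefore extends to such $g$, which proves the first assertion.

For the entrances, repeat the proof with $\min(Z_k,1)$ in place of $Z_k$.
Only the term $j=0$ is left in~(\ref{eq:p}), so $G$ is replaced by
$1-e^{-g}$. This is the case $\pi_1=1$ of~(\ref{eq:lap}), that is, the
Poisson point process of rate~$\lambda$.
\end{proof}

\section{Equilibrium States and the Pianigiani-Yorke density}
\label{sec:py}

Let $A$ be an irreducible and aperiodic $0$-$1$ matrix indexed by $\V$, and
let
\[
	\Sigma_A^+\;=\;\{x\in\V^{\N}\colon\;A(x_i,x_{i+1})=1
	\mbox{ for all }i\geq0\}\;.
\]
From now on $\Delta_n$ is regarded as a subset of $\Sigma_A^+$. A function
$\phi\colon\Sigma_A^+\to\R$ is H\"older if there are $C>0$ and
$0<\theta<1$ such that $|\phi(x)-\phi(y)|\leq C\theta^m$ whenever $x$ and
$y$ share their first $m$ symbols. We write $P(\phi)$ for its pressure and
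\[
	\cL_\phi f(x)\;=\;\sum_{Ty=x}e^{\phi(y)}f(y)
\]
for its transfer operator on $C(\Sigma_A^+)$. We use two classical facts,
valid for every such $A$ and $\phi$ (see \cite[Chapter~1]{Bow} or
\cite[Chapters~2 and~3]{PP}).
\begin{itemize}
\item[(i)] The functions $e^{-nP(\phi)}\cL_\phi^n\one$ converge uniformly
to a strictly positive H\"older function $w$, and
$\cL_\phi w=e^{P(\phi)}w$.
\item[(ii)] The potential $\phi$ has a unique equilibrium state $\mu$,
which is ergodic and has full support. If $\cL_\phi\one=\one$, then
$\int\cL_\phi f\,d\mu=\int f\,d\mu$ for all continuous $f$.
\end{itemize}

Let $\Delta\subsetneq\V$ be such that the restriction of $A$ to
$\Delta\times\Delta$ is irreducible and aperiodic, and let
$\Sigma_\Delta=\bigcap_n\Delta_n$ be the shift of finite type it defines.
Write $\phi_\Delta=\phi|_{\Sigma_\Delta}$ and $P_\Delta=P(\phi_\Delta)$.
Passing from $\phi$ to $\phi-P(\phi)+\log w-\log w\circ T$ changes neither
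$\mu$ nor $P_*=P_\Delta-P(\phi)$. As in~\cite{CCC}, we make this
replacement once and for all. Thus $\phi$ is \emph{normalised}:
$\cL_\phi\one=\one$, $P(\phi)=0$ and $P_*=P_\Delta$. We put
$\beta=e^{P_\Delta}$. By~(i) applied to the subsystem,
\begin{equation}
	\beta^{-n}\cL_{\phi_\Delta}^n\one\;\longrightarrow\;w_\Delta\;>\;0
	\qquad\mbox{uniformly on }\Sigma_\Delta\;.
	\label{eq:w}
\end{equation}

The \emph{restricted transfer operator} on $C(\Sigma_A^+)$ is
$\cL_\Delta f=\cL_\phi(\chi_{\Delta_1}f)$. With
$S_n\phi=\sum_{i=0}^{n-1}\phi\circ T^i$, its iterates are
\begin{equation}
	\cL_\Delta^nf(x)\;=\;\cL_\phi^n(\chi_{\Delta_n}f)(x)
	\;=\;\sum_{y\in\Delta_n,\;T^ny=x}e^{S_n\phi(y)}f(y)\;.
	\label{eq:iter}
\end{equation}

\begin{proposition}
\label{prop:h}
The functions $h_n=\beta^{-n}\cL_\Delta^n\one$ converge uniformly on
$\Sigma_A^+$ to a H\"older function $h_\Delta\geq0$. It is the only
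continuous function which satisfies $\cL_\Delta h_\Delta=\beta\,h_\Delta$
and agrees with $w_\Delta$ on $\Sigma_\Delta$.
\end{proposition}

This statement is known: it goes back to Collet, Mart\'{\i}nez and
Schmitt~\cite{CMS} and was adapted to sub-alphabets in~\cite{CCC}.
Appendix~\ref{app:h} derives it directly from~(\ref{eq:w}). By the
uniqueness assertion, $h_\Delta$ is the function of the same name
in~\cite{CCC}, namely the density with respect to $\mu$ of the
\emph{Pianigiani-Yorke measure} of $(\Sigma_A^+,\Sigma_\Delta,\phi)$.

\section{Limit laws for subsystems of finite type}
\label{sec:lim}

We keep the setting of Section~\ref{sec:py}. Since $\mu$ is ergodic, it
remains only to check the hypothesis of Section~\ref{sec:lap}.

\begin{lemma}
\label{lem:H}
The equilibrium state $\mu$ satisfies {\rm(H)} with $\beta=e^{P_\Delta}$
and $h=h_\Delta$.
\end{lemma}

\begin{proof}
For continuous $f$, fact~(ii) and~(\ref{eq:iter}) give
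\[
	\int_{\Delta_n}f\circ T^n\,d\mu
	\;=\;\int\cL_\phi^n(\chi_{\Delta_n}\cdot f\circ T^n)\,d\mu
	\;=\;\int f\cdot\cL_\Delta^n\one\,d\mu\;.
\]
Comparing with~(\ref{eq:q}) for $k=n$, we see that
$q_n=\cL_\Delta^n\one$. Hence $\beta^{-n}q_n=h_n\to h_\Delta$ uniformly, by
Proposition~\ref{prop:h}. The function $h_\Delta$ is continuous,
non-negative and not identically zero, and $\mu$ has full support, so
$\int h_\Delta\,d\mu>0$. Finally, $\Sigma_\Delta$ is a proper closed subset
of $\Sigma_A^+$ with $\Sigma_\Delta\subseteq T^{-1}\Sigma_\Delta$, so
ergodicity and full support give $\mu(\Sigma_\Delta)=0$. Therefore
$\beta^n\int h_n\,d\mu=\mu(\Delta_n)\to0$, which forces $\beta<1$.
\end{proof}

Lemma~\ref{lem:H} and Theorem~\ref{thm:gen} together prove the main theorem
of~\cite{CCC} and its companion for entrances (Theorems~8 and~9 in the
arXiv version).

\begin{theorem}
\label{thm:main}
Let $\mu$ be the equilibrium state of a H\"older potential $\phi$ on an
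irreducible and aperiodic shift of finite type $\Sigma_A^+$. Let
$\Delta\subsetneq\V$ define an irreducible and aperiodic subsystem, and put
$P_*=P_\Delta-P(\phi)$. Then, under $\mu$, the process
\[
	\tau_n(x)\;=\;\sum_{k>0}\chi_{\Delta_n}(T^kx)\,\delta_{k\,e^{nP_*}}
\]
converges in law to the marked Poisson point process with parameter measure
$\lambda\pi$, where
\[
	\lambda\;=\;(1-e^{P_*})\int h_\Delta\,d\mu
	\qquad\mbox{and}\qquad
	\pi_j\;=\;(1-e^{P_*})\,e^{(j-1)P_*}\quad(j\geq1)\;.
\]
\end{theorem}

\begin{theorem}
\label{thm:ent}
In the same setting, the process of entrances
\[
	\tau_n^e(x)\;=\;\sum_{k>0}\chi_{\Delta_n}(T^kx)\,
	\chi_{\Delta_n^c}(T^{k-1}x)\,\delta_{k\,e^{nP_*}}
\]
converges in law to the Poisson point process of rate $\lambda$.
\end{theorem}

The aperiodicity of the subsystem enters only through~(\ref{eq:w}). Without
it (H) can fail, since $e^{-nP_*}\mu(\Delta_n)$ need not
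converge~\cite{CCC2}.

\bigskip

{\bf An application}. As noted in~\cite{CCC}, these theorems describe the
matchings of independent sequences. Suppose that $\V$ has at least two
symbols, and draw $d\geq2$ points of $\Sigma_A^+$ independently, according
to the equilibrium states of H\"older potentials $\phi_1,\ldots,\phi_d$.
Their joint law is the equilibrium state of $\sum_i\phi_i(x^{(i)})$ on the
product shift, whose alphabet is $\V^d$. The diagonal $\Delta$ of $\V^d$
defines a copy of $\Sigma_A^+$, and a hit is a position from which all $d$
sequences agree for $n$ symbols. Theorems~\ref{thm:main} and~\ref{thm:ent}
apply to these positions, with
\[
	P_*\;=\;P(\phi_1+\cdots+\phi_d)-P(\phi_1)-\cdots-P(\phi_d)\;.
\]

\appendix
\section{Iterates of the restricted transfer operator}
\label{app:h}

The idea of comparing a point with a nearby point of the subsystem is taken
from~\cite{CMS}. No result of that paper is used.

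\begin{proof}[Proof of Proposition~\ref{prop:h}]
Suppose that $x,y\in\Sigma_A^+$ share their first $m\geq1$ symbols. The
same words $v$ of length $n$ can precede both, and for each of them
$|S_n\phi(vx)-S_n\phi(vy)|\leq c\,\theta^m$, where $c=C/(1-\theta)$.
By~(\ref{eq:iter}),
\begin{equation}
	h_n(x)\;\leq\;e^{c\theta^m}\,h_n(y)\qquad\mbox{for all }n\;.
	\label{eq:dist}
\end{equation}
On $\Sigma_\Delta$ we have $h_n=\beta^{-n}\cL_{\phi_\Delta}^n\one$, which
converges uniformly to $w_\Delta$ by~(\ref{eq:w}). Also, every point of
$\Delta_m$ shares its first $m$ symbols with a point of $\Sigma_\Delta$,
because each symbol of $\Delta$ has a successor in $\Delta$. Taking $m=1$
in~(\ref{eq:dist}), we see that the $h_n$ are uniformly bounded on
$\Delta_1$. Since $h_{n+1}=\beta^{-1}\cL_\phi(\chi_{\Delta_1}h_n)$, they are
bounded on all of $\Sigma_A^+$ by a constant $K$. Thus, for $x,y$ as above,
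\begin{equation}
	|h_n(x)-h_n(y)|\;\leq\;K\,(e^{c\theta^m}-1)\;,
	\label{eq:hol}
\end{equation}
and by~(\ref{eq:iter}) every continuous $f$ satisfies
\begin{equation}
	\|\beta^{-m}\cL_\Delta^mf\|_\infty\;\leq\;K\,\sup_{\Delta_m}|f|\;.
	\label{eq:loc}
\end{equation}
Apply~(\ref{eq:loc}) to $f=h_n-h_{n'}$, and use~(\ref{eq:hol}) to pass from
$\Delta_m$ to $\Sigma_\Delta$:
\[
	\|h_{m+n}-h_{m+n'}\|_\infty\;\leq\;
	K\,\sup_{\Sigma_\Delta}|h_n-h_{n'}|\;+\;2K^2\,(e^{c\theta^m}-1)\;.
\]
Letting $n,n'\to\infty$ and then $m\to\infty$ shows that $(h_n)$ is a Cauchy
sequence in $C(\Sigma_A^+)$. Its limit $h_\Delta$ is non-negative, equals
$w_\Delta$ on $\Sigma_\Delta$, and is H\"older by~(\ref{eq:hol}). From
$\cL_\Delta h_n=\beta h_{n+1}$ we get $\cL_\Delta h_\Delta=\beta h_\Delta$.

If $f$ is the difference of two continuous functions with the properties
in the statement, then $f=\beta^{-m}\cL_\Delta^mf$ for all $m$, and $f$
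vanishes on $\Sigma_\Delta$. By uniform continuity
$\sup_{\Delta_m}|f|\to0$, so~(\ref{eq:loc}) gives $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon,
\emph{Poisson approximation and the Chen-Stein method},
Statist. Sci. {\bf 5} (1990), 403--434.

\bibitem{AFGV} J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman and S.~Vaienti,
\emph{Compound Poisson statistics for dynamical systems via spectral
perturbation}, arXiv:2308.10798.

\bibitem{Bow} R.~Bowen,
\emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms},
Lecture Notes in Math. {\bf 470}, Springer, 1975.

\bibitem{CCC} J.-R.~Chazottes, Z.~Coelho and P.~Collet,
\emph{Poisson processes for subsystems of finite type in symbolic
dynamics}, Stoch. Dyn. {\bf 9} (2009), 393--422; arXiv:0804.2550.

\bibitem{CCC2} J.-R.~Chazottes, Z.~Coelho and P.~Collet,
\emph{On the asymptotic measure of periodic subsystems of finite type in
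symbolic dynamics}, arXiv:0804.2551.

\bibitem{CC} Z.~Coelho and P.~Collet,
\emph{Asymptotic limit law for the close approach of two trajectories in
expanding maps of the circle},
Probab. Theory Related Fields {\bf 99} (1994), 237--250.

\bibitem{CMS} P.~Collet, S.~Mart\'{\i}nez and B.~Schmitt,
\emph{The Pianigiani-Yorke measure for topological Markov chains},
Israel J. Math. {\bf 97} (1997), 61--70.

\bibitem{DR} R.~Durrett and S.~I.~Resnick,
\emph{Functional limit theorems for dependent variables},
Ann. Probab. {\bf 6} (1978), 829--846.

\bibitem{Fre} D.~Freedman,
\emph{The Poisson approximation for dependent events},
Ann. Probab. {\bf 2} (1974), 256--269.

\bibitem{FFT} A.~C.~M.~Freitas, J.~M.~Freitas and M.~Todd,
\emph{The compound Poisson limit ruling periodic extreme behaviour of
non-uniformly hyperbolic dynamics},
Comm. Math. Phys. {\bf 321} (2013), 483--527.

\bibitem{GHV} S.~Gallo, N.~Haydn and S.~Vaienti,
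\emph{Number of visits in arbitrary sets for $\phi$-mixing dynamics},
arXiv:2107.13453.

\bibitem{Gor} M.~I.~Gordin,
\emph{The central limit theorem for stationary processes},
Dokl. Akad. Nauk SSSR {\bf 188} (1969), 739--741.

\bibitem{HV1} N.~Haydn and S.~Vaienti,
\emph{The compound Poisson distribution and return times in dynamical
systems}, Probab. Theory Related Fields {\bf 144} (2009), 517--542.

\bibitem{HV2} N.~Haydn and S.~Vaienti,
\emph{Limiting entry and return times distribution for arbitrary null
sets}, Comm. Math. Phys. {\bf 378} (2020), 149--184.

\bibitem{Hir} M.~Hirata,
\emph{Poisson law for Axiom A diffeomorphisms},
Ergodic Theory Dynam. Systems {\bf 13} (1993), 533--556.

\bibitem{Jak} A.~Jakubowski,
\emph{Principle of conditioning in limit theorems for sums of random
variables}, Ann. Probab. {\bf 14} (1986), 902--915.

\bibitem{Kal} O.~Kallenberg,
\emph{Random Measures}, 4th edition, Akademie-Verlag and Academic Press,
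1986.

\bibitem{PP} W.~Parry and M.~Pollicott,
\emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic
Dynamics}, Ast\'erisque {\bf 187--188}, 1990.

\bibitem{Pit} B.~Pitskel,
\emph{Poisson limit law for Markov chains},
Ergodic Theory Dynam. Systems {\bf 11} (1991), 501--513.

\bibitem{Zwe} R.~Zweim\"uller,
\emph{Hitting times and positions in rare events}, arXiv:1810.10381.

\end{thebibliography}

\end{document}
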